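\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ex}{\mathbf x}
\newcommand{\dz}{\partial_z}
\newcommand{\np}{\nabla_\bot}
\newcommand{\Db}{\overline D}
\newcommand{\En}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ago}{AG^{3D}_0(\Omega)}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\spt}{spt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\bf Nonlinear approximation of 3D smectic liquid crystals:\\ compactness in the optimal range}
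\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the 3D smectic energy
\[
\En_\e(u)=\frac12\int_\Omega\frac1\e\Big(\dz u-\frac12|\np u|^2\Big)^2+\e(\Delta_\bot u)^2\,d\ex .
\]
Let $\e_n\to0$, and let $\{u_n\}$ have bounded energies and be bounded in $L^1_\loc$. We prove that $\np u_n$ is locally bounded in weak $L^4$, and that $(\np u_n,\dz u_n)$ is precompact in $L^q_\loc\times L^{q/2}_\loc$ for $2\le q<4$. This removes the sign condition on $\Delta_\bot u_n$, the $L^p$ bound with $p>6$, and the boundary bound from the compactness theorem of Novack and Yan. Their sharp lower bound then holds under $L^1_\loc$ convergence alone, with no condition on the Gaussian curvature. An explicit point defect shows that the exponent $4$ is optimal and that the limiting energy can concentrate at a single point.
\end{abstract}

\section{Introduction}\label{sec:intro}

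This article concerns the smectic-A energies
\begin{equation}\label{energy}
\En_\e(u)=\frac12\int_\Omega\left[\frac1\e\Big(\dz u-\frac12|\np u|^2\Big)^2+\e(\Delta_\bot u)^2\right]d\ex
\end{equation}
in the limit $\e\to0$. The set $\Omega\subset\R^3$ is open, $u\in H^2_\loc(\Omega)$, and we write $\ex=(x,y,z)=(\ex_\bot,z)$, $\np=(\partial_x,\partial_y)$ and $\Delta_\bot=\partial_x^2+\partial_y^2$.

Novack and Yan \cite{NY} proved a sharp lower bound for \eqref{energy} along sequences whose gradients converge strongly. They also showed that an energy-bounded sequence has strongly precompact gradients if
\begin{equation}\label{NYhyp}
\|\nabla u_n\|_{L^p(\Omega)}\le C\ \text{ for some }p>6,\qquad \|\nabla u_n\|_{L^2(\partial\Omega)}\le C,\qquad \Delta_\bot u_n\text{ has one sign},
\end{equation}
and they left open whether the sign condition can be removed \cite[Theorem 5.1 and Remark 5.5]{NY}. We show that none of the three conditions is needed for interior compactness. Our main results are:
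\begin{itemize}
\item for energy-bounded sequences that are bounded in $L^1_\loc$, a local weak $L^4$ bound on $\np u_n$ and compactness of $(\np u_n,\dz u_n)$ in $L^q_\loc\times L^{q/2}_\loc$ for all $2\le q<4$ (Theorems \ref{apriori} and \ref{compactness});
\item the lower bound of \cite{NY} under $L^1_\loc$ convergence, without the hypothesis on the Gaussian curvature (Theorem \ref{lowerbound});
\item an energy-bounded sequence whose limit satisfies $\np u\notin L^4_\loc$ and has its defect measure concentrated at one point (Theorem \ref{example}).
\end{itemize}
The $L^1_\loc$ bound cannot be dropped, since $u_n=nx+n^2z/2$ has zero energy. The third result shows that the range $q<4$ cannot be enlarged and that weak $L^4$ cannot be replaced by $L^4$.

The compactness argument works as follows. Put $w=\partial_xu+i\partial_yu$. The two entropies of \cite{NY} are the real and imaginary parts of one complex vector field $\Sigma(\nabla u)$, whose divergence is controlled by the energy. Let $v=Su$ be the Beurling transform of $u$ in the horizontal variables. If $\dz u=\frac12|w|^2$, then
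\begin{equation}\label{introid}
4\big(|\dz v|^2-|\dz u|^2\big)+8\det\nabla(u,\re v,\im v)+12\re\big(\Sigma(\nabla u)\cdot\nabla v\big)\ \ge\ \frac34|w|^4
\end{equation}
pointwise, the difference being a perfect square. Formally, the first term integrates to zero because $S$ is an isometry of $L^2$, and the second because it is a Jacobian. The integral of the third is bounded by a multiple of $\|v\|_{L^\infty}\En_\e(u)$. Since $v$ need not be uniformly bounded, we use \eqref{introid} after a Lipschitz truncation. This gives the weak $L^4$ bound and, after a blow-up, excludes oscillations.

Section \ref{sec:prelim} reviews earlier work, gives the calculation behind \eqref{introid}, and lists the tools we use. The a priori bound is proved in Section \ref{sec:apriori}, compactness in Section \ref{sec:cpt}, and the lower bound in Section \ref{sec:lbd}. Section \ref{sec:example} contains the point defect.

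\section{Background and Preliminaries}\label{sec:prelim}

\subsection{Background: smectics and the Aviles-Giga energy}

In \eqref{energy}, $u$ is the displacement of the smectic layers from a flat stack. The first term measures compression of the layers and the second their bending; see \cite{BM,SK} and \cite[Section 2.1]{NY}.

For functions of the form $u(x,y)+z/2$, the energy reduces to the 2D Aviles-Giga functional, as observed in \cite{NY}. For that functional, Jin and Kohn \cite{JK} introduced the entropies which give the sharp lower bound. Compactness was proved by Ambrosio, De Lellis and Mantegazza \cite{ADM} and by DeSimone, Kohn, M\"uller and Otto \cite{DKMO}, using the compensated compactness method of Murat and Tartar \cite{Mur,Tar}. The proof in \cite{ADM}, like the rigidity theorem of Lorent and Peng \cite{LP}, needs only two entropies. These arguments are planar: one of two divergence-free fields can be rotated into a gradient, and the div-curl lemma then applies to the pair. This step has no counterpart in $\R^3$. For the Aviles-Giga functional in $\R^3$, which is a different problem from \eqref{energy}, De Lellis \cite{DL} showed that even the one-dimensional ansatz fails.

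For functions independent of $y$, Novack and Yan proved compactness under an $L^p$ bound with $p>6$ \cite{NY2D}. In the periodic setting they removed this bound and obtained compactness of $\partial_xu_n$ in $L^q$ for $q<10/3$ \cite{NYper}, noting that an extension of their argument to 3D was open. To our knowledge, the theorem under \eqref{NYhyp} is the only earlier compactness result for the full energy \eqref{energy}.

We use Lipschitz truncation \cite{AF} to work away from the natural exponent of an estimate. This idea is due to Lewis \cite{Lew} and, in anisotropic form, to Kinnunen and Lewis \cite{KL}. The related estimates for Jacobians go back to Iwaniec and Sbordone \cite{IS}.

\subsection{The entropies in complex form}

Let $D=\partial_x-i\partial_y$ and $\Db=\partial_x+i\partial_y$. To a real function $u$ we associate
\begin{equation}\label{wfmu}
w=\Db u,\qquad f=\dz u-\tfrac12|w|^2,\qquad \mu=f\,\Db w=f\,\big(\partial_x^2u-\partial_y^2u+2i\partial_{xy}u\big).
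\end{equation}
The last quantity is defined for $u\in H^2_\loc$. For a sequence $u_n$ we write $w_n,f_n,\mu_n$. Define $\Sigma=\Sigma(\nabla u)\in\C^3$ by requiring that, for all complex functions $\phi$,
\begin{equation}\label{sigma}
\Sigma\cdot\nabla\phi=\Big(w\,\dz u-\frac14|w|^2w\Big)\Db\phi+\frac1{12}w^3D\phi-\frac12w^2\dz\phi .
\end{equation}
The dot product here is bilinear. The real and imaginary parts of $\Sigma$ are the fields $\Sigma_{e_1e_2}$ and $\Sigma_{\e_1\e_2}$ of \cite{NY}. Using $\Db\bar w=Dw=\Delta_\bot u$, one finds
\begin{equation}\label{divsigma}
\dive\Sigma=\Db\Big(w\,\dz u-\frac14|w|^2w\Big)+\frac1{12}D(w^3)-\frac12\dz(w^2)=\mu
\end{equation}
for smooth $u$. By density and the embedding $H^1_\loc\subset L^6_\loc$, this holds for $u\in H^2_\loc$.

Following \cite{NY}, we write $u\in\ago$ if $u\in W^{1,3/2}_\loc(\Omega)$, $w\in L^3_\loc(\Omega)$, $f=0$ a.e., and $Iu:=\dive\Sigma(\nabla u)$ is a finite complex measure on $\Omega$. We quote the following result, whose second part rests on a theorem of Poliakovsky \cite{Pol}.

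\begin{theorem}[{\cite[Proposition 3.5 and Theorem 4.1]{NY}}]\label{NYupper}
Let $\Omega$ be a bounded $C^2$ domain, and let $u\in W^{1,\infty}(\Omega)$ satisfy $\nabla u\in BV(\Omega;\R^3)$ and $f=0$ a.e. Then $u\in\ago$, the measure $Iu$ is concentrated on the jump set $J_{\nabla u}$, and
\begin{equation}\label{jump}
|Iu|(\Omega)=\int_{J_{\nabla u}}\frac{|\np u^+-\np u^-|^4}{12|\nabla u^+-\nabla u^-|}\,d\mathcal H^2 .
\end{equation}
Moreover, there are $u_\e\in C^2(\Omega)$ such that $u_\e\to u$ in $W^{1,p}(\Omega)$ for all $p<\infty$ and $\En_\e(u_\e)\to|Iu|(\Omega)$.
\end{theorem}

The next lemma shows how the energy controls $\mu$ in the interior.

\begin{lemma}\label{local}
Let $u\in H^2_\loc(\Omega)$ and $\varphi\in C_c^\infty(\Omega;[0,1])$. Then
\begin{align}
\int\varphi|w|^2&=-2\int\big(u\,\dz\varphi+f\varphi\big),\label{L2}\\
\int\varphi|\mu|&\le\En_\e(u)+\big(8\e\,\En_\e(u)\big)^{1/2}\,\big\|w\,|\np\varphi|\big\|_{L^2}.\label{mubound}
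\end{align}
\end{lemma}

\begin{proof}
The first formula is an integration by parts. By Plancherel's theorem, $\|\Db(\varphi w)\|_{L^2}=\|D(\varphi w)\|_{L^2}$, so
\[
\|\varphi\Db w\|_{L^2}\le\|\Delta_\bot u\|_{L^2(\Omega)}+2\big\|w\,|\np\varphi|\big\|_{L^2}.
\]
Multiply by $\|f\|_{L^2(\Omega)}$, and use $\|f\|_{L^2}\|\Delta_\bot u\|_{L^2}\le\En_\e(u)$ and $\|f\|_{L^2}^2\le2\e\En_\e(u)$.
\end{proof}

\subsection{The main calculation}

For a real function $a$ and a complex function $v$, set $J(a,v)=\det\nabla(a,\re v,\im v)$. Expanding the determinant along the column of $z$-derivatives gives
\begin{equation}\label{jac}
8J(a,v)=2\,\dz a\,\big(|Dv|^2-|\Db v|^2\big)-4\re\Big[\overline{\dz v}\,\big(\Db a\,Dv-Da\,\Db v\big)\Big].
\end{equation}

\begin{lemma}\label{square}
Let $t\in\R$, and suppose that $\dz u=\frac12|w|^2$ and $\Db v=t\bar w$ at some point. Then at that point
\begin{equation}\label{sos}
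4|\dz v|^2-t^2|w|^4+8J(u,v)+12t\re\big(\Sigma\cdot\nabla v\big)=\Big|2\dz v-wDv-\frac t2\bar w^2\Big|^2+\frac34t^2|w|^4 .
\end{equation}
\end{lemma}

\begin{proof}
Write $\tau=\dz v$ and $k=Dv$. By \eqref{jac} and \eqref{sigma},
\begin{align*}
8J(u,v)&=|w|^2|k|^2-t^2|w|^4-4\re(\bar\tau wk)+4t\re(\tau w^2),\\
12\,\Sigma\cdot\nabla v&=3t|w|^4+w^3k-6\tau w^2 .
\end{align*}
The left side of \eqref{sos} is therefore
\[
|2\tau-wk|^2-t\re\big[w^2(2\tau-wk)\big]+t^2|w|^4,
\]
and completing the square gives the right side.
\end{proof}

The case $t=1$ is \eqref{introid}. In the proofs, $t$ will be the value of a cutoff function.

\subsection{Tools from harmonic analysis}\label{sec:tools}

The Beurling transform $S$ is the Fourier multiplier $(\xi_1-i\xi_2)/(\xi_1+i\xi_2)$, acting in the variables $x,y$. It commutes with derivatives and satisfies $\Db S=D$. It is an isometry of $L^2(\R^3)$ and is bounded on $L^r(\R^3)$ for $1<r<\infty$; see \cite[Chapter 4]{AIM}. If $U\in C_c^\infty(\R^3)$, then $SU$ is smooth, vanishes for large $|z|$, and is $O(|\ex|^{-2})$ at infinity together with its derivatives.

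Let $\cM$ be the strong maximal operator, defined by averages over boxes with sides parallel to the axes. It is dominated by a composition of three one-dimensional maximal operators, so it is bounded on $L^r(\R^3)$ for $r>1$. For $\phi\in C^1(\R^3)$ we have the standard inequality
\[
|\phi(\ex)-\phi(\ex')|\le C|\ex-\ex'|\big(\cM|\nabla\phi|(\ex)+\cM|\nabla\phi|(\ex')\big).
\]
For $\lambda>0$ let
\[
d_\lambda(\ex,\ex')=|\ex_\bot-\ex'_\bot|+\lambda|z-z'|.
\]
A $d_\lambda$-ball of radius $t$ has volume $ct^3/\lambda$. Applying the preceding inequality to $\phi(x,y,z/\lambda)$ shows that $\phi$ is $C\lambda$-Lipschitz with respect to $d_\lambda$ on the set
\[
\{\cM|\np\phi|\le\lambda\}\cap\{\cM|\dz\phi|\le\lambda^2\}.
\]
By McShane's theorem, the restriction of $\phi$ to any subset of this set extends to a function $\phi_\lambda$ on $\R^3$ which is $C\lambda$-Lipschitz with respect to $d_\lambda$. In particular,
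\begin{equation}\label{lip}
|\np\phi_\lambda|\le C\lambda,\qquad|\dz\phi_\lambda|\le C\lambda^2 .
\end{equation}

Finally, $Q_R=(-R,R)^3$, and a function $w$ belongs to weak $L^4$, written $L^{4,\infty}$, if $\sup_{s>0}s^4|\{|w|>s\}|<\infty$.

\section{The A Priori Bound}\label{sec:apriori}

In this section we prove the following estimate, in which $\e$ does not appear.

\begin{theorem}\label{apriori}
For every $K>0$ there is a constant $C(K)$ with the following property. If $u\in H^2(Q_4)$ and
\[
\|u\|_{L^1(Q_4)}+\|f\|_{L^2(Q_4)}+\|\mu\|_{L^1(Q_4)}\le K,
\]
then
\[
\sup_{s>0}\ s^4\,\big|\{\ex\in Q_2:|\np u|>s\}\big|\le C(K).
\]
\end{theorem}

We first localize and truncate the identity \eqref{sos}. The construction includes a parameter $\beta\ge0$, which is zero in the proof of Theorem \ref{apriori} and is needed in Section \ref{sec:cpt}. The letter $C$ denotes absolute constants.

Let $u\in C^\infty(\overline{Q_4})$ and $0<r<R\le3$ with $R-r\le1$. Choose $\chi,\psi\in C_c^\infty(Q_R;[0,1])$ such that $\chi=1$ on $Q_r$, $\psi=1$ near $\spt\chi$, and $|\nabla\chi|+|\nabla\psi|\le L:=C/(R-r)$. Set
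\[
\tilde u=u-\beta z,\qquad a=\psi\tilde u,\qquad U=\chi\tilde u,\qquad v=SU,
\]
and define on $\R^3$
\begin{equation}\label{Ldef}
\cL=4\big(|\dz v|^2-|\dz U|^2\big)+8J(a+\beta z,v)+12\chi\re\big(\Sigma(\nabla u)\cdot\nabla v\big).
\end{equation}
To measure the error terms we introduce
\begin{gather*}
\rho=1_{Q_R}\Big(L|\tilde u|+(L|\tilde u|)^{1/2}+|f|^{1/2}\Big),\qquad h=\rho+1_{Q_R}\big(|w|+\sqrt\beta\big),\\
g=h+\cM\big(|\np a|+|\np v|\big)+\Big(\cM\big(|\dz a|+|\dz v|\big)\Big)^{1/2}.
\end{gather*}
Since $\dz u=\frac12|w|^2+f$, we have
\begin{equation}\label{sizes}
|\np a|+|\np U|+|\chi\Sigma_\bot|^{1/3}\le Ch,\qquad|\dz a|+|\dz U|+|\chi\Sigma_3|\le Ch^2,
\end{equation}
where $\Sigma=(\Sigma_\bot,\Sigma_3)$. Also $|\np v|\le g$, $|\dz v|\le g^2$, and $\cL\in L^1(\R^3)$.

The function $g$ is bounded and tends to zero at infinity. Hence, for $\lambda>0$, the set
\[
G_\lambda=\{g\le\lambda\}
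\]
has bounded complement. By Section \ref{sec:tools}, there are functions $a_\lambda,v_\lambda$ which agree with $a,v$ on $G_\lambda$ and satisfy \eqref{lip}. Their gradients agree with those of $a,v$ a.e.\ on $G_\lambda$.

\begin{lemma}\label{pointwise}
We have
\[
\cL\ge\chi^2\Big(\frac34|w|^4+4\beta|w|^2-4\beta^2\Big)-C\rho g^3\qquad\text{on }\R^3 .
\]
\end{lemma}

\begin{proof}
Near $\spt\chi$ we have $a+\beta z=u$, and
\[
\dz u=\tfrac12|w|^2+O(\rho^2),\qquad\Db v=DU=\chi\bar w+O(\rho),\qquad\dz U=\chi\big(\tfrac12|w|^2-\beta\big)+O(\rho^2).
\]
Use \eqref{sigma} and \eqref{jac} to write $\cL$ as a polynomial in $w,Dv,\Db v$, their conjugates, and the $z$-derivatives of $u,U,v,\bar v$. Every monomial has degree four if $z$-derivatives are counted twice. Horizontal derivatives are $O(g)$, $z$-derivatives are $O(g^2)$, and $\rho\le g$. Dropping the three remainders above therefore changes $\cL$ by $O(\rho g^3)$. After they are dropped, the claim follows from Lemma \ref{square} with $t=\chi$, because
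\[
-\chi^2(|w|^2-2\beta)^2=-\chi^2|w|^4+\chi^2(4\beta|w|^2-4\beta^2).
\]

Outside $\spt\chi$ we have $\Db v=0$ and $\dz U=0$. By \eqref{jac},
\[
\cL=\big|2\dz v-\Db a\,Dv\big|^2+\big(2\dz a+2\beta-|\Db a|^2\big)|Dv|^2 .
\]
Here
\[
2\dz a+2\beta-|\Db a|^2=(\psi-\psi^2)|w|^2+2(1-\psi)\beta+O(\rho g)\ge-C\rho g,
\]
so $\cL\ge-C\rho g^3$.
\end{proof}

Call $\Phi:[0,\infty)\to[0,\infty)$ \emph{admissible} if $\Phi(0)=0$, $\Phi(s)/s^3$ is nondecreasing, and $\Phi(s)/s^6$ is nonincreasing. An example is
\[
\Phi_\lambda(s)=\min\{\lambda^{-2}s^6,\lambda s^3\}\le s^4 .
\]

\begin{lemma}\label{modular}
For every admissible $\Phi$,
\[
\int_{\R^3}\Phi(g)\le C\int_{Q_R}\big(\Phi(|w|)+\Phi(\rho)+\Phi(\sqrt\beta)\big),
\]
with $C$ independent of $\Phi$.
\end{lemma}

\begin{proof}
This is the Marcinkiewicz argument. Recall that $\nabla v=S\nabla U$. Given $s>0$, split $\nabla a$ and $\nabla U$ into their parts on $\{h>s\}$ and on $\{h\le s\}$. Use \eqref{sizes} and the boundedness of $\cM$ and $\cM S$, on $L^{5/2}$ and $L^7$ for horizontal derivatives and on $L^{5/4}$ and $L^{7/2}$ for $z$-derivatives. This yields
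\[
|\{g>s\}|\le Cs^{-5/2}\int_{\{h>s\}}h^{5/2}+Cs^{-7}\int_{\{h\le s\}}h^7 .
\]
Admissibility implies $\Phi'(s)\le6\Phi(s)/s$, as well as
\[
\int_0^t\Phi(s)s^{-7/2}\,ds\le2\Phi(t)t^{-5/2},\qquad\int_t^\infty\Phi(s)s^{-8}\,ds\le\Phi(t)t^{-7}.
\]
Integrating the distribution estimate against $\Phi'(s)\,ds$ gives $\int\Phi(g)\le C\int\Phi(h)$. Finally, $\Phi(s_1+s_2+s_3)\le3^6\sum_j\Phi(s_j)$.
\end{proof}

\begin{lemma}\label{level}
If $\lambda>0$ and $\lambda^2\ge\beta$, then
\begin{equation}\label{leveleq}
\left|\int_{G_\lambda}\cL+12\re\int v_\lambda\dive(\chi\Sigma)\right|\le C\int\Phi_\lambda(g).
\end{equation}
\end{lemma}

\begin{proof}
Write $G=G_\lambda$, and note that
\[
\int\Phi_\lambda(g)=\lambda^{-2}\int_Gg^6+\lambda\int_{G^c}g^3 .
\]
We treat the three terms of \eqref{Ldef} in turn.

Let $P=\dz U$, so that $\dz v=SP$, and let $\langle\cdot,\cdot\rangle$ be the real inner product of $L^2(\R^3;\C)$. Since $S$ is an isometry,
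\begin{align*}
\int_G\big(|SP|^2-P^2\big)&=\langle1_GSP,SP\rangle-\langle S(1_GP),SP\rangle\\
&=\langle1_GSP,S(1_{G^c}P)\rangle-\langle S(1_GP),1_{G^c}SP\rangle .
\end{align*}
We have $|P|+|SP|\le Cg^2$, and $S$ is bounded on $L^3$ and $L^{3/2}$. The absolute value of the right side is thus at most
\[
C\Big(\lambda^{-2}\int_Gg^6\Big)^{1/3}\Big(\lambda\int_{G^c}g^3\Big)^{2/3}\le C\int\Phi_\lambda(g).
\]

Next, $\int J(a,v)=0$ because $a$ has compact support, and $\int J(z,v)=\frac14\int(|Dv|^2-|\Db v|^2)=0$. The Lipschitz map $(a_\lambda,v_\lambda)$ agrees with $(a,v)$ outside a bounded set, so $\int J(a_\lambda+\beta z,v_\lambda)=0$ as well. By \eqref{lip} and $\beta\le\lambda^2$,
\[
\left|\int_GJ(a+\beta z,v)\right|=\left|\int_{G^c}J(a_\lambda+\beta z,v_\lambda)\right|\le C\lambda^4|G^c|\le C\int\Phi_\lambda(g).
\]

Lastly, an integration by parts, \eqref{lip} and \eqref{sizes} give
\[
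\left|\int_G\chi\Sigma\cdot\nabla v+\int v_\lambda\dive(\chi\Sigma)\right|=\left|\int_{G^c}\chi\Sigma\cdot\nabla v_\lambda\right|\le C\int_{G^c}\big(\lambda g^3+\lambda^2g^2\big)\le C\int\Phi_\lambda(g).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{apriori}]
The quantities $f\in L^2$ and $\mu\in L^1$ depend continuously on $u\in H^2(Q_4)$, so we may assume that $u\in C^\infty(\overline{Q_4})$. Take $\beta=0$ and $2\le r<R\le3$. Let $\delta\in(0,\frac12)$, to be fixed below. For $\kappa>0$ put
\[
\omega_\kappa(s)=\min\{s/\kappa,\kappa/s\}^\delta,\qquad\Psi_\kappa(s)=s^4\omega_\kappa(s),\qquad N(R)=\sup_{\kappa>0}\int_{Q_R}\Psi_\kappa(|w|).
\]
Each $\Psi_\kappa$ is admissible, $\Psi_\kappa(s)\le s^4$, and $\Psi_\kappa(s)\ge\kappa^4$ for $s\ge\kappa$. Thus $N(3)<\infty$, and
\begin{equation}\label{Nweak}
s^4\big|\{|w|>s\}\cap Q_R\big|\le N(R)\qquad\text{for all }s>0.
\end{equation}
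It suffices to bound $N(2)$. Set
\[
Y=N(R)+\int\rho^4,\qquad\gamma=\|\dive(\chi\Sigma)\|_{L^1}.
\]
By Lemma \ref{modular},
\begin{equation}\label{gY}
\int\Psi_\kappa(g)\le CY\quad\text{and}\quad|G_\kappa^c|\le CY\kappa^{-4}\qquad\text{for all }\kappa>0 .
\end{equation}

\emph{Step 1: comparison of the truncations.} By \eqref{gY}, a $d_\lambda$-ball contained in $G_\lambda^c$ has radius at most $CY^{1/3}/\lambda$. If $\lambda\le\lambda'\le2\lambda$, then $v_\lambda-v_{\lambda'}$ vanishes on $G_\lambda$ and is $C\lambda$-Lipschitz with respect to $d_\lambda$. Hence $\|v_\lambda-v_{\lambda'}\|_{L^\infty}\le CY^{1/3}$. Summing over dyadic levels,
\[
\|v_\lambda-v_\kappa\|_{L^\infty}\le CY^{1/3}\big(1+|\log(\lambda/\kappa)|\big)\qquad\text{for all }\lambda,\kappa>0 .
\]
With $c_\kappa=12\re\int v_\kappa\dive(\chi\Sigma)$, Lemma \ref{level} now gives
\begin{equation}\label{twolevel}
\left|\int_{G_\lambda}\cL+c_\kappa\right|\le C\int\Phi_\lambda(g)+C\gamma Y^{1/3}\big(1+|\log(\lambda/\kappa)|\big).
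\end{equation}

\emph{Step 2: averaging over the levels.} We integrate \eqref{twolevel} against $-\omega_\kappa'(\lambda)\,d\lambda$. Since $\int_0^\infty\omega_\kappa'=0$, the constant $c_\kappa$ drops out. By Fubini's theorem, the term containing $\cL$ becomes $\int\cL\,\omega_\kappa(g)$. We have
\[
|\omega_\kappa'(\lambda)|=\frac\delta\lambda\,\omega_\kappa(\lambda),\qquad\omega_\kappa(\lambda)\le\omega_\kappa(s)\max\{\lambda/s,s/\lambda\}^{1/2},\qquad\Phi_\lambda(s)=s^4\min\{s^2/\lambda^2,\lambda/s\},
\]
and therefore
\[
\int_0^\infty|\omega_\kappa'(\lambda)|\,\Phi_\lambda(s)\,d\lambda\le C\delta\,\Psi_\kappa(s),\qquad\int_0^\infty|\omega_\kappa'(\lambda)|\big(1+|\log(\lambda/\kappa)|\big)\,d\lambda\le\frac C\delta .
\]
It follows that $\int\cL\,\omega_\kappa(g)\le C\delta Y+C\delta^{-1}\gamma Y^{1/3}$. Now apply Lemma \ref{pointwise}, together with $\rho g^3\le\delta g^4+\delta^{-3}\rho^4$ and $\omega_\kappa\le1$, to obtain
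\begin{equation}\label{weighted}
\int_{Q_r}|w|^4\omega_\kappa(g)\le C\delta Y+C\delta^{-3}\int\rho^4+C\delta^{-1}\gamma Y^{1/3}.
\end{equation}

On $Q_r$ we have $|w|\le g$. Where $|w|\ge\delta g$, we have $\omega_\kappa(|w|)\le\delta^{-\delta}\omega_\kappa(g)\le2\omega_\kappa(g)$. Where $|w|<\delta g$, we have $\Psi_\kappa(|w|)\le\delta^3\Psi_\kappa(g)$. Hence $N(r)$ is also bounded by the right side of \eqref{weighted}, with a larger absolute constant. Fix $\delta$ so that $C\delta\le\frac18$ for this constant. Young's inequality then yields
\begin{equation}\label{cacc}
N(r)\le\frac14N(R)+C\int\rho^4+C\gamma^{3/2}.
\end{equation}

\emph{Step 3: the lower order terms.} By \eqref{L2}, $\|w\|_{L^2(Q_3)}\le C(K)$. Hence $\|\dz u\|_{L^1(Q_3)}\le C(K)$, and so
\[
\sup_{|z|<3}\int_{(-3,3)^2}|u(x,y,z)|\,dx\,dy\le C(K).
\]
By \eqref{Nweak}, $\int_{Q_R}|w|^3\le s\|w\|_{L^2(Q_3)}^2+4N(R)/s$ for every $s>0$. Thus
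\[
\int_{Q_R}|w|^3\le C(K)N(R)^{1/2}.
\]
On each horizontal section of $Q_R$, the Gagliardo-Nirenberg inequality reads
\[
\|u\|_{L^4}\le C\|u\|_{L^1}^{5/14}\|\np u\|_{L^3}^{9/14}+C\|u\|_{L^1}.
\]
Since $4\cdot\frac9{14}<3$, integrating its fourth power in $z$ gives $\int_{Q_R}u^4\le C(K)\big(1+\int_{Q_R}|w|^3\big)$. Therefore
\[
\int\rho^4\le C(K)L^4\big(1+N(R)\big)^{1/2}.
\]
Similarly, by \eqref{divsigma},
\[
\gamma\le K+CL\int_{Q_R}\big(|w|^3+|f||w|+|w|^2\big)\le C(K)L\big(1+N(R)\big)^{1/2}.
\]
Inserting these bounds in \eqref{cacc} and using Young's inequality again,
\[
N(r)\le\frac12N(R)+C(K)(R-r)^{-16}\qquad\text{for }2\le r<R\le3 .
\]
Iterate along the radii $r_j=3-\theta^j$, $j\ge0$, where $\theta^{16}=\frac34$. Since $N(3)<\infty$, we conclude that $N(2)\le C(K)\sum_{j\ge0}(2/3)^j$.
\end{proof}

\section{Compactness}\label{sec:cpt}

We now state the main theorem.

\begin{theorem}\label{compactness}
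Let $\Omega\subset\R^3$ be open and $\e_n\to0$. Let $\{u_n\}\subset H^2_\loc(\Omega)$ be bounded in $L^1_\loc(\Omega)$, with $\sup_n\En_{\e_n}(u_n)<\infty$. Then $\np u_n$ is bounded in $L^{4,\infty}_\loc(\Omega)$. Moreover, there are a subsequence and a function $u$ with $\dz u=\frac12|\np u|^2$ a.e.\ such that, for every $2\le q<4$,
\begin{equation}\label{conv}
u_n\to u\ \text{ and }\ \np u_n\to\np u\ \text{ in }L^q_\loc(\Omega),\qquad\dz u_n\to\dz u\ \text{ in }L^{q/2}_\loc(\Omega).
\end{equation}
\end{theorem}

The energy enters only through $f_n$ and $\mu_n$, and we deduce the theorem from a more general statement.

\begin{proposition}\label{general}
The conclusions of Theorem \ref{compactness} hold for every sequence $\{u_n\}\subset H^2_\loc(\Omega)$ such that $u_n$ and $\mu_n$ are bounded in $L^1_\loc(\Omega)$ and $f_n\to0$ in $L^2_\loc(\Omega)$.
\end{proposition}

The following lemma treats the situation which arises after a blow-up.

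\begin{lemma}\label{blowup}
Let $\beta\in\R$ and $\{u_n\}\subset H^2(Q_4)$. Suppose that $u_n\to\beta z$ and $\mu_n\to0$ in $L^1(Q_4)$, and that $f_n\to0$ in $L^2(Q_4)$. Then $\beta=0$.
\end{lemma}

\begin{proof}
By approximation, assume that $u_n\in C^\infty(\overline{Q_4})$. We have
\begin{equation}\label{w2}
|w_n|^2=2(\dz u_n-f_n)\to2\beta\qquad\text{in the sense of distributions},
\end{equation}
so $\beta\ge0$. By Theorem \ref{apriori}, $w_n$ is bounded in $L^{4,\infty}(Q_2)$. Hence $\nabla u_n$ is bounded in $L^s(Q_2)$ for every $s<2$, and Rellich's theorem gives $u_n-\beta z\to0$ in $L^4(Q_2)$.

Apply the construction of Section \ref{sec:apriori} to $u_n$, with this $\beta$ and with fixed cutoffs for which $R\le2$. Then $\rho_n\to0$ and $v_n\to0$ in $L^4(\R^3)$. Let $\lambda\ge\max\{1,\sqrt\beta\}$, write $G=\{g_n\le\lambda\}$, and let $C_0$ denote constants independent of $n$ and $\lambda$. The weak $L^4$ bound implies $\int_{Q_2}\Phi_\lambda(|w_n|)\le C_0$. By Lemma \ref{modular},
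\begin{equation}\label{tails}
\int\Phi_\lambda(g_n)\le C_0,\qquad\text{and hence}\qquad\int_{G^c}g_n^j\le C_0\lambda^{j-4}\quad\text{for }j=0,2,3 .
\end{equation}

\emph{Step 1: the entropy term.} By \eqref{tails} with $j=0$, there is $C_1$ independent of $n$ and $\lambda$ such that every $d_\lambda$-ball of radius $C_1/\lambda$ meets $G$ in a set of measure at least $\lambda^{-4}$. Such a ball contains a point of $G$ at which $|v_n|\le\lambda\|v_n\|_{L^4}$. The truncation $v_{n,\lambda}$ is $C\lambda$-Lipschitz with respect to $d_\lambda$, so
\[
\|v_{n,\lambda}\|_{L^\infty}\le C_0+\lambda\|v_n\|_{L^4}.
\]
Since $\dive(\chi\Sigma)=\chi\mu_n+\Sigma\cdot\nabla\chi$ and $|\Sigma|\le C(g_n^3+g_n^2)$ on $Q_R$,
\[
\left|\int v_{n,\lambda}\dive(\chi\Sigma)\right|\le C_0\lambda^3\int_{Q_2}|v_n|+C_0\|v_{n,\lambda}\|_{L^\infty}\left(\|\mu_n\|_{L^1}+\int_{G^c}(g_n^3+g_n^2)\right).
\]
For fixed $\lambda$, the upper limit of the right side as $n\to\infty$ is at most $C_0/\lambda$.

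\emph{Step 2: the limiting inequality.} For fixed $\lambda$ we have $\int_G\rho_ng_n^3\le\lambda^3\int\rho_n\to0$. Also, by \eqref{w2} and \eqref{tails},
\[
\liminf_{n\to\infty}\int_G\chi^2\big(4\beta|w_n|^2-4\beta^2\big)\ge4\beta^2\int\chi^2-C_0\lambda^{-2}.
\]
Lemmas \ref{pointwise} and \ref{level} and Step 1 therefore give
\begin{equation}\label{limit}
\frac34\limsup_{n\to\infty}\int_G\chi^2|w_n|^4+4\beta^2\int\chi^2\le C\limsup_{n\to\infty}\int\Phi_\lambda(g_n)+\frac{C_0}\lambda .
\end{equation}

\emph{Step 3: conclusion.} Pass to a subsequence along which the distributions of $|w_n|$ on $Q_1$ converge to a finite measure $\nu$ on $[0,\infty)$. By the weak $L^4$ bound, $\int_{Q_1}\Phi(|w_n|)\to\int\Phi\,d\nu$ for every continuous $\Phi$ of at most cubic growth.

We first use \eqref{limit} with $r=1$ and $R=2$. Together with \eqref{tails}, it shows that
\[
\int\min\{s,\lambda\}^4\,d\nu(s)\le\limsup_{n\to\infty}\left(\int_G\chi^2|w_n|^4+\lambda^4|G^c|\right)\le C_0 .
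\]
Letting $\lambda\to\infty$, we find that $\int s^4\,d\nu<\infty$.

We then use \eqref{limit} with $r=\frac12$ and $R=1$. By Lemma \ref{modular},
\[
4\beta^2\int\chi^2\le C\int\Phi_\lambda\,d\nu+C\Phi_\lambda(\sqrt\beta)+\frac{C_0}\lambda .
\]
Now $\Phi_\lambda(s)\le s^4$, and $\Phi_\lambda(s)\to0$ as $\lambda\to\infty$. By dominated convergence the right side tends to zero, so $\beta=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{general}]
The functions $r^{-1}u_n(\ex_0+r\ex)$ satisfy the hypothesis of Theorem \ref{apriori} uniformly in $n$ whenever $\ex_0+\overline{Q_{4r}}\subset\Omega$. By covering, $w_n$ is bounded in $L^{4,\infty}_\loc(\Omega)$. Hence $u_n$ is bounded in $W^{1,s}_\loc(\Omega)$ for every $s<2$. Along a subsequence,
\[
u_n\to u\ \text{ in }L^4_\loc,\qquad w_n\rightharpoonup w=\Db u\ \text{ in }L^2_\loc,\qquad|\mu_n|\,d\ex\overset{*}{\rightharpoonup}\sigma,
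\]
for some $u\in W^{1,3/2}_\loc(\Omega)$ and some Radon measure $\sigma$. We claim that $\dz u=\frac12|w|^2$ a.e.

For a.e.\ $\ex_0\in\Omega$, with $m=\nabla u(\ex_0)$, we have as $r\to0$
\begin{equation}\label{goodpoint}
\int_{B_r(\ex_0)}\big|u(\ex)-u(\ex_0)-m\cdot(\ex-\ex_0)\big|\,d\ex=o(r^4),\qquad\sigma\big(B_r(\ex_0)\big)=O(r^3).
\end{equation}
Fix such a point. Let $\Lambda\ex=(\ex_\bot-z\,m_\bot,z)$, and for small $r$ define on $Q_4$
\[
u_n^r(\ex)=\frac{u_n(\ex_0+r\Lambda\ex)-u(\ex_0)}r-m_\bot\cdot\ex_\bot+\frac12|m_\bot|^2z .
\]
Then
\[
\np u_n^r=\np u_n-m_\bot,\qquad\dz u_n^r=\dz u_n-m_\bot\cdot\np u_n+\tfrac12|m_\bot|^2,
\]
with the right sides evaluated at $\ex_0+r\Lambda\ex$. The quantities \eqref{wfmu} for $u_n^r$ are therefore
\[
f_n^r(\ex)=f_n(\ex_0+r\Lambda\ex),\qquad\mu_n^r(\ex)=r\,\mu_n(\ex_0+r\Lambda\ex).
\]
Put $\beta=m_3-\frac12|m_\bot|^2$. For fixed $r$ we have $f_n^r\to0$ in $L^2(Q_4)$. Since $\det\Lambda=1$, \eqref{goodpoint} gives
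\[
\limsup_{n\to\infty}\|\mu_n^r\|_{L^1(Q_4)}=O(r),\qquad\lim_{n\to\infty}\|u_n^r-\beta z\|_{L^1(Q_4)}=o(1)\qquad\text{as }r\to0 .
\]
A diagonal sequence thus satisfies the hypotheses of Lemma \ref{blowup}. Hence $\beta=0$, which proves the claim.

It follows that $|w_n|^2=2(\dz u_n-f_n)\to2\dz u=|w|^2$ in the sense of distributions. Combined with the weak convergence of $w_n$, this gives $w_n\to w$ in $L^2_\loc$. The weak $L^4$ bound improves this to convergence in $L^q_\loc$ for all $q<4$. Finally, $\dz u_n=\frac12|w_n|^2+f_n\to\dz u$ in $L^{q/2}_\loc$ for $2\le q<4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compactness}]
We have $\|f_n\|_{L^2(\Omega)}^2\le2\e_n\En_{\e_n}(u_n)\to0$. By \eqref{L2}, $w_n$ is bounded in $L^2_\loc$. By \eqref{mubound}, $\mu_n$ is then bounded in $L^1_\loc$. Proposition \ref{general} applies.
\end{proof}

A global bound on the gradients gives convergence up to the boundary. In particular, the conclusion of \cite[Theorem 5.1]{NY} holds for every $p>1$, without the last two conditions in \eqref{NYhyp}.

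\begin{corollary}\label{global}
Let $\Omega$ be bounded and open, $\e_n\to0$, and $1<p\le\infty$. If $\En_{\e_n}(u_n)$ and $\|\nabla u_n\|_{L^p(\Omega)}$ are bounded, then $\nabla u_n$ is precompact in $L^q(\Omega)$ for every $1\le q<p$.
\end{corollary}

\begin{proof}
On each ball in $\Omega$, subtract from $u_n$ its mean and apply Poincar\'e's inequality and Theorem \ref{compactness}. A diagonal subsequence of $\nabla u_n$ converges a.e.\ in $\Omega$, and Vitali's theorem gives the conclusion.
\end{proof}

\section{The Lower Bound}\label{sec:lbd}

The lower bound in \cite[Theorem 3.6]{NY} assumes that $(\np u_n,\dz u_n)$ converges strongly in $L^3\times L^{3/2}$ and that $\e_n^2\int_\Omega\det\np^2u_n\to0$. Theorem \ref{compactness} supplies the first hypothesis locally, and \eqref{mubound} makes the second unnecessary.

\begin{theorem}\label{lowerbound}
Let $\Omega\subset\R^3$ be open, $\e_n\to0$, and $\{u_n\}\subset H^2_\loc(\Omega)$. Suppose that $u_n\to u$ in $L^1_\loc(\Omega)$ and $\liminf_n\En_{\e_n}(u_n)<\infty$. Then $u\in\ago$, $\np u\in L^{4,\infty}_\loc(\Omega)$, and
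\[
\liminf_{n\to\infty}\En_{\e_n}(u_n)\ge|Iu|(\Omega).
\]
\end{theorem}

\begin{proof}
Pass to a subsequence along which the energies converge to their lower limit $E$ and \eqref{conv} holds. Then $\dz u=\frac12|\np u|^2$ and $\np u\in L^{4,\infty}_\loc$. Taking $q=3$ in \eqref{conv}, we see that $\Sigma(\nabla u_n)\to\Sigma(\nabla u)$ in $L^1_\loc$.

Let $\phi\in C_c^\infty(\Omega;\C)$ with $|\phi|\le1$, and choose $\varphi\in C_c^\infty(\Omega;[0,1])$ equal to $1$ on $\spt\phi$. By \eqref{divsigma} and \eqref{mubound},
\[
\left|\int\Sigma(\nabla u)\cdot\nabla\phi\right|=\lim_{n\to\infty}\left|\int\mu_n\phi\right|\le\limsup_{n\to\infty}\int\varphi|\mu_n|\le E .
\]
Thus $Iu$ is a measure of total variation at most $E$.
\end{proof}

Combining this with Theorem \ref{NYupper} gives the following. We set $\En_\e=+\infty$ outside $H^2_\loc(\Omega)$.

\begin{corollary}
Let $\Omega$ be a bounded $C^2$ domain, and let $u\in W^{1,\infty}(\Omega)$ with $\nabla u\in BV(\Omega;\R^3)$. Then the $\Gamma$-limit of $\En_\e$ in $L^1(\Omega)$ exists at $u$. It equals \eqref{jump} if $\dz u=\frac12|\np u|^2$ a.e., and $+\infty$ otherwise.
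\end{corollary}

\section{The Upper Bound for a Point Defect}\label{sec:example}

In this section we show that the exponent $4$ is optimal. With $\zeta=x+iy$, consider
\begin{equation}\label{u0}
u^0(x,y,z)=\frac12+\frac{z-x^2+y^2}{|\zeta^2-2z|+|\zeta|^2}.
\end{equation}
This function is smooth away from the set $\{\zeta^2=2z\}$, which consists of two parabolas meeting at the origin. It is an analogue, in the model \eqref{energy}, of the parabolic focal conic of Rosenblatt, Pindak, Clark and Meyer \cite{RPCM}.

\begin{theorem}\label{example}
Let $\Omega$ be the unit ball. Then $u^0\in\ago$,
\[
Iu^0=-\frac{2\pi}3\,\delta_0,\qquad\text{and}\qquad\np u^0\notin L^4_\loc(\Omega).
\]
For every sequence $\e_n\to0$ there are $u_n\in C^2(\Omega)$ such that $u_n\to u^0$ in $L^1(\Omega)$ and $\En_{\e_n}(u_n)\to2\pi/3$. The functions $\np u_n$ are unbounded in $L^4$ on every neighborhood of the origin.
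\end{theorem}

\begin{proof}
We approximate $u^0$ by Lipschitz solutions of $f=0$ with one wall, and then apply Theorem \ref{NYupper}.

\emph{Step 1: the approximations.} For $\eta\ge0$ and $0\le s<1$, let
\[
\theta(x,s)=\begin{cases}\dfrac{x^2}{2(1-s)}&\text{if }|x|\ge\eta(1-s),\\[2mm]\eta|x|-\dfrac{\eta^2}2(1-s)&\text{if }|x|<\eta(1-s).\end{cases}
\]
For $0<s<1$ put
\[
T(x,y,s)=\theta(x,s)-\frac{y^2}{2s}.
\]
The function $T$ is continuous. Where $x\ne0$, it is $C^1$ and satisfies
\[
\partial_sT=\tfrac12|\np T|^2\ge\tfrac12\eta^2 .
\]
Define $u^\eta(x,y,z)$ as the length of the set $\{s\in(0,1):T(x,y,s)<z\}$.

If $xy\ne0$, then $T(x,y,\cdot)$ is an increasing bijection from $(0,1)$ onto $\R$, and $u^\eta(x,y,\cdot)$ is its inverse. Thus $u^\eta$ is $C^1$ on $\{xy\neq0\}$, with
\begin{equation}\label{inverse}
\np u^\eta=-\frac{\np T}{\partial_sT},\qquad\dz u^\eta=\frac1{\partial_sT}=\frac12|\np u^\eta|^2 .
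\end{equation}
For $\eta=0$, the equation $T(x,y,s)=z$ is $2zs^2+(|\zeta|^2-2z)s-y^2=0$. Its discriminant is $|\zeta^2-2z|^2$, and its root in $(0,1)$ is \eqref{u0}, so the notation is consistent. As $\eta\to0$, $u^\eta\to u^0$ a.e.\ and boundedly.

Let $\eta>0$. Since $T$ is continuous and strictly increasing in $s$, the function $u^\eta$ is continuous on $\R^3$. By \eqref{inverse} it is Lipschitz. It is also semialgebraic, so its partial derivatives are bounded semialgebraic functions. On lines parallel to the axes, such functions have a uniformly bounded number of intervals of monotonicity \cite[Chapter 3]{vdD}. Hence $\nabla u^\eta\in BV_\loc(\R^3;\R^3)$.

\emph{Step 2: the wall.} We locate the jumps of $\nabla u^\eta$, which lie in $\{xy=0\}$.
\begin{itemize}
\item Near a point with $y=0$, $x\ne0$ and $z>\theta(x,0)$, the implicit function theorem shows that $u^\eta$ is $C^1$.
\item Near a point with $y=0$, $x\ne0$ and $z<\theta(x,0)$, we have $y^2/(2u^\eta)\ge\theta(x,0)-z\ge c>0$. Hence $\partial_sT\ge2c^2/y^2$, and $\nabla u^\eta\to0$ as $y\to0$.
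\item Near a point with $x=0$ and $z>-y^2/2$, we have $\theta(x,u^\eta)\ge z+y^2/2\ge c>0$. For small $|x|$ the first formula for $\theta$ then applies. Hence $\partial_sT\ge2c^2/x^2$, and $\nabla u^\eta\to0$ as $x\to0$.
\end{itemize}
Up to finitely many curves, the jump set is therefore contained in the wall
\[
W=\{(0,y,T(0,y,s)):y\ne0,\ 0<s<1\}.
\]
On $W$ we have $\partial_sT=\frac12(\eta^2+y^2/s^2)$ and $d\mathcal H^2=\partial_sT\,dy\,ds$. Only $\partial_xu^\eta$ jumps, from $\eta/\partial_sT$ on the side $x<0$ to $-\eta/\partial_sT$ on the side $x>0$.

When $f=0$, \eqref{sigma} shows that the first component of $\Sigma$ is
\[
\tfrac13(\partial_xu)^3+i\Big(\tfrac12(\partial_xu)^2\partial_yu+\tfrac16(\partial_yu)^3\Big).
\]
By Theorem \ref{NYupper}, applied on balls, $Iu^\eta$ is carried by $W$. Its density there is the jump of this component, namely $-\frac23(\eta/\partial_sT)^3$. Its total mass is
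\[
|Iu^\eta|(\R^3)=\frac83\int_0^1\!\int_\R\frac{\eta^3}{(\eta^2+y^2/s^2)^2}\,dy\,ds=\frac83\int_0^1\frac{\pi s}2\,ds=\frac{2\pi}3 .
\]
Since $u^\eta(x,y,z)=u^1(x/\eta,y/\eta,z/\eta^2)$, the measure $Iu^\eta$ is the image of $Iu^1$ under the map $(x,y,z)\mapsto(\eta x,\eta y,\eta^2z)$. Hence $Iu^\eta\overset{*}{\rightharpoonup}-\frac{2\pi}3\delta_0$ as $\eta\to0$.

\emph{Step 3: conclusion.} By Theorem \ref{NYupper} and a diagonal argument, there are $\eta_n\to0$ and $u_n\in C^2(\Omega)$ such that
\[
\|u_n-u^{\eta_n}\|_{W^{1,3}(\Omega)}\to0,\qquad\limsup_{n\to\infty}\En_{\e_n}(u_n)\le\frac{2\pi}3 .
\]
In particular $u_n\to u^0$ in $L^1(\Omega)$. By Theorem \ref{compactness}, the gradients of $u_n$, and hence those of $u^{\eta_n}$, converge to $\nabla u^0$ in $L^3_\loc\times L^{3/2}_\loc$. Thus $\Sigma(\nabla u^{\eta_n})\to\Sigma(\nabla u^0)$ in $L^1_\loc$, and $Iu^0=-\frac{2\pi}3\delta_0$. Theorem \ref{lowerbound} now shows that $u^0\in\ago$ and that the energies converge to $2\pi/3$.

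Finally, $u^0$ is invariant under the dilations $(x,y,z)\mapsto(tx,ty,t^2z)$, which multiply volumes by $t^4$. The function $|\np u^0|^4$ is homogeneous of degree $-4$ for these dilations, and it is positive a.e.\ by \eqref{inverse}. So it is not integrable near the origin. The last assertion of the theorem follows from Fatou's lemma.
\end{proof}

\begin{remark}
The gradient of $u^0$ has no jump across any surface, yet the $\Gamma$-limit at $u^0$ is $2\pi/3$. Outside the class $\nabla u\in BV\cap L^\infty$, the limiting energy is therefore not given by the surface integral \eqref{jump}, although in this example it still equals $|Iu|(\Omega)$. We do not prove that $|Iu|(\Omega)$ is attained by a recovery sequence for every limit $u$. The corresponding $\Gamma$-convergence problem is open even for the 2D Aviles-Giga functional; see \cite{LLP} for a recent account.
\end{remark}

\end{document}
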